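\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rema}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\punif}{\pi_{\mathsf{unif}}}

\title{VRRW on complete-like graphs:\\ A proof by a single submartingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Limic and Volkov \cite{LV} states that the linearly
vertex-reinforced random walk (VRRW) on a complete graph with $d\ge3$
vertices, decorated with finitely many leaves, almost surely visits each
nonleaf vertex with asymptotic frequency $1/d$. Qin and Tarr\`es \cite{QT}
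gave a second proof, through a continuous-time embedding and stochastic
approximation. We show that the theorem follows from one application of the
submartingale convergence theorem. The submartingale is the logarithm of the
product of the nonleaf frequencies, plus an explicit correction, and its drift
is bounded below by a sum of three nonnegative terms. A short further argument
recovers the bounds of Limic and Volkov on the speed of convergence, with the
improved exponents of Qin and Tarr\`es.
\end{abstract}

\section{Introduction}\label{S:intro}

Let $\G_d$ be a \emph{complete-like graph}: its \emph{interior sites}
$1,\dots,d$ are pairwise adjacent, and site $i$ carries $r_i\ge0$ \emph{leaves}
$\ell^i_1,\dots,\ell^i_{r_i}$, whose only neighbor is $i$. Write $V_d$ for the
set of all sites and $\sim$ for adjacency.

Give each site $v$ a positive integer initial weight $z(v)$, and start the
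walk $X$ from an arbitrary site at time $t_0=\sum_v z(v)$. The weights evolve
by $Z(t_0,v)=z(v)$ and $Z(t+1,v)=Z(t,v)+1_{\{X(t+1)=v\}}$, so that they add up
to $t$ at time $t$. The process $X$, with natural filtration $(\F_t)$, is the
\emph{vertex-reinforced random walk} (VRRW) if
\[
\Prob\bigl(X(t+1)=w\mid\F_t\bigr)=\frac{Z(t,w)}{\sum_{y\sim X(t)}Z(t,y)},
\qquad w\sim X(t).
\]
Its occupation measure is the probability vector $\pi(t)=(Z(t,v)/t)_{v\in V_d}$.
Let $\punif$ give mass $1/d$ to each interior site and no mass to the leaves.

Our main purpose is to give a short proof of the following result.

\begin{theorem}[Limic and Volkov \cite{LV}]\label{th1}
If $d\ge3$, then the VRRW on $\G_d$ satisfies $\pi(t)\to\punif$ almost surely.
\end{theorem}

We also reprove the accompanying estimates on the speed of convergence. Here
$\|\cdot\|$ is the maximum norm.

\begin{theorem}[\cite{LV,QT}]\label{th2}
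Let $d\ge3$ and $\delta>0$. Almost surely,
\begin{align}
\limsup_{t\to\infty}\|\pi(t)-\punif\|\,t^{1/2-\delta}&<\infty
 &&\text{if }d=3,\label{Eup3}\\
\limsup_{t\to\infty}\|\pi(t)-\punif\|\,t^{1/(d-1)}&<\infty
 &&\text{if }d\ge4,\label{Eup4}\\
\liminf_{t\to\infty}\|\pi(t)-\punif\|\,t^{(d-2)/(d-1)+\delta}&=\infty
 &&\text{if $\G_d$ has a leaf.}\label{Elow}
\end{align}
\end{theorem}

This contains Theorem~2 of \cite{LV}, where the exponent in the upper bound is
$1/3-\delta$ for $d=3,4$. The better exponents in these two cases are due to
\cite{QT}. Thus our contribution lies in the proofs, not in the statements.

Theorem~\ref{th1} for graphs without leaves goes back to Pemantle \cite{P}.
With leaves, Volkov \cite{V} obtained the convergence on an event of positive
probability. The almost sure statement was reached in \cite{LV} by combining
urn couplings, an analysis of the excursions of a modified walk on a triangle,
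and the large deviation scheme of \cite{V}.

The closest earlier work, and the simplest earlier proof that we know, is that
of Qin and Tarr\`es \cite{QT}. They represent the VRRW as a mixture of
continuous-time walks. On the complete graph they use the Lyapunov function
$\sum_i\log\pi_i$ together with an explicit solution of a Poisson equation.
When there are leaves, they estimate the solution by means of hitting times and
establish a stochastic approximation theorem. We use the same Lyapunov
function. It is a relative entropy up to an affine change, comes from Losert
and Akin \cite{LA}, and was applied to VRRW by Bena\"{\i}m and Tarr\`es
\cite{BT}. Correcting a drift by a solution of the Poisson equation is the
method of M\'etivier and Priouret \cite{MP}, brought to VRRW by Bena\"{\i}m
\cite{B}.

The simplification here rests on two observations. First, if a round trip to a
leaf is counted as one step, then the correction has a one-line formula on
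every $\G_d$. Second, the corrected drift is nonnegative, up to a summable
error, in \emph{every} configuration that the walk can reach; see
(\ref{Ealg}). So there is no need for an embedding, a limiting differential
equation, or a separate treatment of the leaves. We do not even need to know
in advance that every site is visited infinitely often.

Section~\ref{S:warm} explains the correction on the complete graph, and
Section~\ref{S:tools} lists the textbook facts that we use. The whole proof of
Theorem~\ref{th1} is in Section~\ref{S:main}. Theorem~\ref{th2} is proved in
Section~\ref{S:speed}.

The indices $i,j$ always denote interior sites. We write $a_n\asymp b_n$ if
$a_n=O(b_n)$ and $b_n=O(a_n)$, and $a_n\sim b_n$ if $a_n/b_n\to1$. In
Section~\ref{S:main}, the constants $C$ and those implicit in $O(\cdot)$ and
$\asymp$ are deterministic, and depend only on the graph and the initial state.
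In Section~\ref{S:speed} they may be random.

\subsection{P\'olya urns and VRRW on complete graphs}\label{S:warm}

This subsection is motivation only. For P\'olya's urn, the logarithm of the
frequency of a color is essentially a martingale. As noted in
\cite[Section~1.1]{LV}, this does not carry over directly to the VRRW. Indeed,
suppose that there are no leaves and that $X(t)=i$, and write $Z_j=Z(t,j)$. To
leading order, the drift of $\sum_j\log(Z_j/t)$ is
\[
\frac{d-1}{t-Z_i}-\frac dt=\frac{dZ_i/t-1}{t-Z_i},
\]
and its sign depends on the position $i$. However, the vanishing term
$d\,Z(t,X(t))/t^2$ has leading-order drift
\[
\frac d{t^2}\sum_{j\ne i}\frac{Z_j(Z_j-Z_i)}{t-Z_i}
=\frac{d\sum_j(Z_j/t)^2-dZ_i/t}{t-Z_i}.
\]
In the sum of the two drifts the numerator is $d\sum_j(Z_j/t)^2-1$. This does
not depend on $i$, and it is positive unless all the weights are equal. We will
see that the same cancellation occurs in the presence of leaves.

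\subsection{Martingale tools}\label{S:tools}

The following facts can be found in \cite[Chapters~11 and~12]{W}. Only the
first is needed for Theorem~\ref{th1}.
\begin{enumerate}
\item[(M1)] A submartingale that is bounded above by a constant converges
almost surely to a finite limit.
\item[(M2)] If $\eta_n$ is $\HH_{n+1}$-measurable and
$\sum_n\E\eta_n^2<\infty$, then $\sum_n(\eta_n-\E(\eta_n\mid\HH_n))$ converges
almost surely.
\item[(M3)] If $\zeta_n$ is $\HH_{n+1}$-measurable and uniformly bounded, then
$\sum_{m<n}(\zeta_m-\E(\zeta_m\mid\HH_m))=o(n^\gamma)$ almost surely, for every
$\gamma>1/2$. This is (M2) for $\zeta_n/n^\gamma$, followed by Kronecker's
lemma.
\end{enumerate}

\section{Analysis on complete-like graphs}\label{S:main}

\subsection{The walk on the interior sites}

The step out of a leaf is forced, so we may assume that $X(t_0)$ is interior.
Each visit to the interior raises the total interior weight by one, and we use
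this weight, $n=n_0,n_0+1,\dots$, to label the visits. Let $T_n$ be the time of
the visit labeled $n$, with $T_{n_0}=t_0$. Put $Y_n=X(T_n)$, $\HH_n=\F_{T_n}$
and
\[
Z_i(n)=Z(T_n,i),\qquad L_i(n)=\sum_{r=1}^{r_i}Z(T_n,\ell^i_r).
\]
We usually drop $n$ from the notation, and mark values at $n+1$ with a prime.
Set
\[
L=\sum_iL_i,\qquad A_i=Z_i-L_i,\qquad A=\sum_iA_i,\qquad N_i=n-Z_i+L_i .
\]
Then $\sum_iZ_i=n$, $T=n+L$ and $A=n-L$, and $N_i$ is the total weight of the
neighbors of $i$. Given $\HH_n$, on $\{Y=i\}$ the possible transitions are
\begin{equation}\label{Etrans}
\begin{array}{llll}
Y'=j\ne i,& Z_j'=Z_j+1,& T'=T+1,&\text{with probability }Z_j/N_i,\\[3pt]
Y'=i,& Z_i'=Z_i+1,\ L_i'=L_i+1,& T'=T+2,&\text{with probability }L_i/N_i,
\end{array}
\end{equation}
the remaining $Z$'s and $L$'s being unchanged.

In particular $A_i$ never decreases, so $L_i\le Z_i+C$. Also $Z_i\le N_i+C$,
because the walk always reaches $i$ from a neighbor. Since $Z_i,N_i\ge1$ and
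$n\le Z_i+N_i\le T$, we get the deterministic bounds
\begin{equation}\label{Ebounds}
A\ge-C,\qquad L_i\le CZ_i,\qquad N_i\asymp T\asymp n.
\end{equation}

\subsection{The submartingale}

Define
\[
f_i=d-1+\frac{L_i}{Z_i}-d\,\frac{N_i+L_i}{T},
\qquad
W_n=\sum_i\log\frac{Z_i}{T}+\frac{f_Y}{n},
\]
and
\begin{equation}\label{EQ}
Q_n=\sum_{i<j}(A_i-A_j)^2+(d-2)L|A|+2d\sum_{i<j}L_iL_j\ \ge0 .
\end{equation}
By (\ref{Ebounds}) the $f_i$ are bounded, so $W_n\le C$.

\begin{prop}\label{Pmain}
Almost surely, $W_n$ has a finite limit and $\sum_nQ_n/T_n^3<\infty$.
\end{prop}

\begin{proof}
\emph{The increment.} Let $\varepsilon_n=1/Z_{Y'}^2$, where $Z_{Y'}$ is the
weight of the destination before the step. The step raises this weight by one,
so
\[
\sum_n\varepsilon_n\le d\sum_{k\ge1}k^{-2}.
\]
Note also that $1/n\le1/Z_{Y'}$. By (\ref{Ebounds}), in one step $L_j/Z_j$
changes by $O(1/Z_j)$ and $(N_j+L_j)/T$ changes by $O(1/n)$. Hence
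$f'_{Y'}/(n+1)=f_{Y'}/n+O(\varepsilon_n)$. Using $\log(1+x)=x+O(x^2)$ for
$x\ge0$, we obtain
\begin{equation}\label{Einc}
W_{n+1}-W_n=\xi_n+O(\varepsilon_n),\qquad\text{where}\quad
\xi_n=\frac1{Z_{Y'}}-d\,\frac{T'-T}{T}+\frac{f_{Y'}-f_Y}{n}.
\end{equation}

\emph{The drift.} On $\{Y=i\}$, the rule (\ref{Etrans}) gives
\begin{align*}
\E\Bigl(\frac1{Z_{Y'}}-d\,\frac{T'-T}{T}\Bigm|\HH_n\Bigr)
 &=\frac{d-1+L_i/Z_i}{N_i}-\frac dT\cdot\frac{N_i+L_i}{N_i}=\frac{f_i}{N_i},\\
\E\Bigl(\frac{f_{Y'}-f_Y}{n}\Bigm|\HH_n\Bigr)
 &=\frac{\sum_jZ_j(f_j-f_i)}{nN_i}
  =\frac{\sum_jZ_jf_j}{nN_i}-\frac{f_i}{N_i}.
\end{align*}
Adding the two lines,
\begin{equation}\label{Edrift}
\E(\xi_n\mid\HH_n)=\frac{\sum_jZ_jf_j}{nN_Y}.
\end{equation}

\emph{The sign.} Since $N_j+L_j=n-Z_j+2L_j$, we have
$\sum_jZ_j(N_j+L_j)=n^2-\sum_jA_j^2+\sum_jL_j^2$. Therefore
\begin{align}
T\sum_jZ_jf_j
&=(n+L)\bigl((d-1)n+L\bigr)-dn^2+d\sum_jA_j^2-d\sum_jL_j^2\notag\\
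&=\Bigl(d\sum_jA_j^2-A^2\Bigr)+(d-2)LA+d\Bigl(L^2-\sum_jL_j^2\Bigr),
\label{Ealg}
\end{align}
where the second equality is checked by substituting $A=n-L$. The right-hand
side is (\ref{EQ}) with $A$ in place of $|A|$, so by (\ref{Ebounds}) it equals
$Q_n+O(n)$. As $nN_Y\le T^2$ and $nN_YT\asymp n^3$, (\ref{Edrift}) yields
\[
\E(\xi_n\mid\HH_n)\ge Q_n/T_n^3-Cn^{-2}.
\]

Combine this with (\ref{Einc}) and $n^{-2}\le\varepsilon_n$. For a large enough
constant $C$, the adapted process $U_n=W_n+C\sum_{m<n}\varepsilon_m$ satisfies
\[
\E(U_{n+1}-U_n\mid\HH_n)\ge Q_n/T_n^3\ge0 .
\]
Each $U_n$ takes finitely many values, and $U$ is bounded above by a constant.
By (M1), $U_n$ converges almost surely, and hence so does $W_n$. Taking
expectations and summing over $n$ gives $\E\sum_nQ_n/T_n^3<\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

Fix an outcome for which the conclusions of Proposition~\ref{Pmain} hold. Since
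$f_Y/n\to0$, the product $\prod_i(Z_i/T)$ converges to some $p>0$.

Since $\sum_n1/T_n=\infty$, there is a subsequence along which $Q_n/T_n^2\to0$.
Refining it, we may assume that $Z_i/T\to z_i$ and $L_i/T\to l_i$ for all $i$.
Then $\sum_i(z_i+l_i)=1$, and all the $z_i$ are positive because their product
is $p$. The expression (\ref{EQ}) is continuous and homogeneous of degree two
in the variables $Z_i,L_i$, so each of its three terms vanishes at $(z,l)$.

The first term shows that the differences $z_i-l_i$ have a common value $a$. If
$a=0$, then $l_i=z_i>0$ for all $i$, and the third term is positive. So
$a\ne0$. As $d\ge3$, the second term now forces $l_i=0$ for all $i$. Thus
$z_i=1/d$ for all $i$, and $p=d^{-d}$.

It follows that \emph{every} limit point of $(\pi(T_n))$ is a probability
vector whose $d$ interior coordinates have product $d^{-d}$. By the equality
case of the arithmetic--geometric mean inequality, the only such vector is
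$\punif$. Hence $\pi(T_n)\to\punif$, and since $T_{n+1}-T_n\le2$, also
$\pi(t)\to\punif$.\qed

\begin{rema}
Proposition~\ref{Pmain} holds for $d=2$ as well, but then the second term of
(\ref{EQ}) is absent and nothing forces the leaves to have zero mass. The
conclusion of Theorem~\ref{th1} can indeed fail in that case; see
\cite[Section~3.4]{LV}.
\end{rema}

\section{Speed of convergence}\label{S:speed}

We keep the notation of Section~\ref{S:main}. Throughout, $d\ge3$, and all
asymptotic statements hold almost surely. We first find the order of the leaf
weights, using a logarithmic martingale of the kind familiar from \cite{PV,T}.

\begin{lemma}\label{Lleaf}
If $r_i>0$, then $L_i(n)=n^{1/(d-1)+o(1)}$. In particular, $L=O(n^\gamma)$ for
every $\gamma>1/2$.
\end{lemma}

\begin{proof}
Let $\eta_n=(L_i'-L_i)/L_i$. Then $\sum_n\eta_n^2\le\sum_{k\ge1}k^{-2}$, and so
$\sum_{m<n}\eta_m=\log L_i(n)+O(1)$. By (\ref{Etrans}),
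$\E(\eta_n\mid\HH_n)=1_{\{Y=i\}}/N_i$. Hence (M2) gives
\[
\log L_i(n)=\sum_{m<n}\frac{1_{\{Y_m=i\}}}{N_i(m)}+O(1).
\]
Theorem~\ref{th1} implies that $N_i\sim(d-1)Z_i$ and $Z_i\sim n/d$. At the
successive visits to $i$, the weight $Z_i$ runs through consecutive integers.
The last sum is therefore asymptotic to $(\log n)/(d-1)$.
\end{proof}

Next we show that the difference of two interior weights obeys an approximate
linear recursion.

\begin{lemma}\label{Lrec}
Fix $i\ne j$, and set $u_n=Z_i-Z_j$ and $b_n=(n-Z_i-Z_j)/(nN_Y)$. For every
$\gamma>1/2$,
\[
u_n=\sum_{m<n}b_mu_m+O(n^\gamma).
\]
\end{lemma}

\begin{proof}
Let $I=1_{\{Y=i\}}$. By (\ref{Etrans}),
\[
\E(A_i'-A_i\mid\HH_n)=\frac{Z_i(1-I)}{N_Y},\qquad
\E(I'-I\mid\HH_n)=\frac{Z_i-nI}{N_Y}.
\]
So the bounded variable $\zeta_n=A_i'-A_i-(Z_i/n)(I'-I)$ has conditional mean
$Z_i(n-Z_i)/(nN_Y)$. The ratio $Z_i/n$ changes by at most $1/n$ in one step,
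and summation by parts gives $\sum_{m<n}\zeta_m=A_i(n)+O(\log n)$. From (M3)
and Lemma~\ref{Lleaf} we deduce
\[
Z_i(n)=\sum_{m<n}\frac{Z_i(m)\,(m-Z_i(m))}{m\,N_{Y_m}(m)}+O(n^\gamma).
\]
Now subtract the same relation for $j$, and use
$Z_i(n-Z_i)-Z_j(n-Z_j)=u_n(n-Z_i-Z_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Put $\alpha=(d-2)/(d-1)$ and $\rho_n=\|\pi(T_n)-\punif\|$. For
$T_n\le t<T_{n+1}$ we have $t\asymp n$ and $\|\pi(t)-\pi(T_n)\|=O(1/n)$, so it
is enough to prove the three bounds along the times $T_n$.

If $r_i>0$, then $\rho_n\ge L_i/(r_iT)=n^{-\alpha+o(1)}$ by Lemma~\ref{Lleaf}.
This proves (\ref{Elow}).

For the upper bounds, the identity $dZ_i-T=\sum_j(Z_i-Z_j)-L$ gives
\begin{equation}\label{Erho}
\rho_n=O\Bigl(\frac{L+\max_{i,j}|Z_i-Z_j|}{n}\Bigr).
\end{equation}
Fix $i\ne j$ and $\gamma>1/2$, and take $u_n$ and $b_n\ge0$ as in
Lemma~\ref{Lrec}. Since $(n-Z_i-Z_j)/T=(d-2)/d+O(\rho_n)$ and
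$N_Y/T=(d-1)/d+O(\rho_n)$, we have $nb_n=\alpha+O(\rho_n)$. The product
$P_n=\prod_{m<n}(1+b_m)$ therefore satisfies
\begin{equation}\label{EP}
\log P_n=\alpha\log n+O\Bigl(1+\sum_{m<n}\frac{\rho_m}{m}\Bigr).
\end{equation}
As $\rho_n\to0$ by Theorem~\ref{th1}, this gives $P_n=n^{\alpha+o(1)}$.

Let $S_n=\sum_{m<n}b_m|u_m|$. By Lemma~\ref{Lrec} and $b_n=O(1/n)$, there is a
finite random $K$ such that $|u_n|\le S_n+Kn^\gamma$ and
$S_{n+1}\le(1+b_n)S_n+Kn^{\gamma-1}$ for all $n$. Dividing the last inequality
by $P_{n+1}$ and summing, we get
\begin{equation}\label{Egron}
|u_n|\le Kn^\gamma+KP_n\sum_{m<n}\frac{m^{\gamma-1}}{P_{m+1}}.
\end{equation}

If $d=3$, then $\alpha=1/2<\gamma$, and (\ref{Egron}) gives
$|u_n|\le n^{\gamma+o(1)}$. Since $\gamma>1/2$ is arbitrary, (\ref{Eup3})
follows from (\ref{Erho}) and Lemma~\ref{Lleaf}.

If $d\ge4$, choose $\gamma\in(1/2,\alpha)$. The sum in (\ref{Egron}) is then
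bounded, so $u_n=O(P_n)$. This holds for every pair $i\ne j$, so (\ref{Erho})
and Lemma~\ref{Lleaf} give $\rho_n\le n^{\alpha-1+o(1)}$. Consequently
$\sum_m\rho_m/m<\infty$, and (\ref{EP}) improves to $P_n=O(n^\alpha)$. Using
(\ref{Erho}) once more, we conclude that
$\rho_n=O(n^{\alpha-1})=O(n^{-1/(d-1)})$, which is (\ref{Eup4}).
\end{proof}

\end{document}
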